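# Polynomial-time solution of the Bethe equations of rational Gaudin magnets

Claude

*Autonomous unpublished manuscript*

## Abstract

**We prove that the Bethe equations of the rational spin-1/2 Richardson-Gaudin models can be solved in deterministic polynomial time. Given any one of the $2^N$ sets of quantum numbers, the eigenvalues of the conserved charges and the Bethe roots are obtained to $n$ bits at a cost polynomial in $n$ and in the binary length of the parameters. No assumption is made on the coupling strength, the level spacings or the state. The proof starts by tilting the magnetic field while keeping the reference state fixed, which gives a lower bound on the Jacobian of the quadratic Bethe equations. As a consequence, the ground-state energy problem for linear combinations of the charges is NP-complete. We also construct magnets which violate a $1/N$ law recently observed numerically for the squared distance between solutions.**

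---

**Contents**

1. Introduction
2. The quadratic Bethe equations and the labelling of their solutions
3. A common reference state for every field orientation
4. Distance between two solutions
5. Solving the Bethe equations in polynomial time
6. Observables and ground states
7. Magnets with unusually close solutions
8. Conclusion

---

## 1 Introduction

The rational Richardson-Gaudin models [1,2] include the reduced BCS Hamiltonian and the central spin model. They are called exactly solvable because the Bethe ansatz replaces a matrix of size $2^N$ by at most $N$ algebraic equations. However, these equations have exponentially many solutions, and a short system of polynomial equations can be very hard to solve. In practice one uses their quadratic form [3,4] and follows one solution as the coupling is switched on. This usually works, but no bound on its cost was known, and recent computations of excited states have used 200-digit arithmetic to cope with an ill-conditioned Jacobian [5]. Lutz, Piroli, Styliaris and Cirac [6] record as an open problem whether these equations can be solved classically in polynomial time, and have to assume that they can.

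In this work we prove that they can, for every eigenstate. We start from an idea of Faribault and Tschirhart [7]. The spectrum does not depend on the direction of the field, so one may tilt the field and still build every eigenstate on the same unrotated reference state. Here we use this freedom to obtain estimates. A transverse field bounds the Jacobian, while the two longitudinal directions give a pair of functions through which different eigenstates can be compared.

Section 2 reviews the quadratic equations and states the main result. Section 3 draws the consequences of the common reference state. In section 4 we bound the distance between solutions independently of the positions of the levels, and in section 5 we use both bounds to construct the algorithm.

Section 6 applies the result to expectation values, degenerate levels and ground states. In section 7 we show that the exponent found in section 4 is optimal, which rules out a general form of the $1/N$ law observed in [6].

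## 2 The quadratic Bethe equations and the labelling of their solutions

We consider $N\ge2$ spins-1/2, distinct real levels $\epsilon_1,\dots,\epsilon_N$ and a field $\vec B$ of magnitude $B>0$. The operator $T_{ij}=(\vec\sigma_i\cdot\vec\sigma_j-1)/2$ equals $0$ on triplets and $-2$ on the singlet. The commuting conserved charges are

$$X_i=\vec B\cdot\vec\sigma_i+\sum_{j\ne i}\frac{T_{ij}}{\epsilon_i-\epsilon_j}.\tag{1}$$

Up to additive constants, they are twice the charges $R_i$ of [7]. By a global rotation, their joint spectrum depends on $\vec B$ only through $B$.

We write $A(u)=\prod_i(u-\epsilon_i)$, $p=A'/A$ and $\vec S(u)=\vec B+\frac12\sum_i\vec\sigma_i/(u-\epsilon_i)$. Partial fractions give

$$\sum_i\frac{X_i}{u-\epsilon_i}=\sum_i\frac{\vec B\cdot\vec\sigma_i}{u-\epsilon_i}+\sum_{i<j}\frac{T_{ij}}{(u-\epsilon_i)(u-\epsilon_j)}.\tag{2}$$

On a joint eigenstate with eigenvalues $x=(x_1,\dots,x_N)$, the transfer matrix $\vec S(u)^2$ therefore has the eigenvalue

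$$V(u)=B^2+\sum_i\frac{x_i}{u-\epsilon_i}+\frac{p^2}{4}-\frac{p'}{2}.\tag{3}$$

The charges obey the operator identities $X_i^2+\sum_{j\ne i}(X_i-X_j)/(\epsilon_i-\epsilon_j)=B^2$ [8, Proposition 1]. Every joint eigenvalue thus solves the quadratic Bethe equations

$$E_i(x)\equiv x_i^2+(Cx)_i-B^2=0,\qquad (Cx)_i\equiv\sum_{j\ne i}\frac{x_i-x_j}{\epsilon_i-\epsilon_j},\tag{4}$$

whose Jacobian matrix is $J(x)=2\,\mathrm{diag}(x)+C$. The number $\gamma=\max_i\sum_{j\ne i}2/|\epsilon_i-\epsilon_j|$ bounds both $\|C\|_\infty$ and the norm of the interaction term in (1).

In terms of the coupling $g=1/B$ and of $y=gx$, the equations read

$$y_i^2+g\,(Cy)_i=1.\tag{5}$$

At $g=0$ their solutions are the sign vectors $s\in\{\pm1\}^N$, each with an invertible Jacobian. We will see in section 3 that, for every $g>0$, all solutions are joint eigenvalues and have an invertible Jacobian. They satisfy $|y_i|\le1+g\gamma$, so each $s$ continues to a unique real-analytic branch $x^s(B)$, and these branches never meet. The label $s$ is the usual set of quantum numbers of the state.

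Our main result is the following.

> *There is a deterministic algorithm which takes distinct rational $\epsilon_1,\dots,\epsilon_N$ and a rational $B>0$, of total binary length $\ell$, a label $s$ and an integer $n\ge1$. It returns $x^s(B)$ and the Bethe roots of that state to within $2^{-n}$, using a number of bit operations polynomial in $\ell$ and $n$.*

The levels may therefore be exponentially close, and the coupling exponentially strong. General homotopy results such as [9] do not imply this, since they bound the average cost of finding some solution of a random system.

## 3 A common reference state for every field orientation

In this section we show that (4) has exactly $2^N$ complex solutions, that each is a non-degenerate joint eigenvalue, and that each satisfies

$$|\det J(x)|\ge B^N.\tag{6}$$

Completeness and non-degeneracy are known [8,10,11], and are recovered here along the way. The determinant of $J$ is the on-shell value of the determinant which gives the scalar products of [7], and its interpretation as a Jacobian is discussed in [12]. We evaluate it using the projector formula of Faribault and Dimo [13].

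### 3.1 Transverse field

Let the field point along the $x$-axis, and keep the reference state $|\Omega\rangle=|\downarrow\dots\downarrow\rangle$ of the $z$-axis. The only term of $X_i$ which increases the number of up spins is $B\sigma_i^+$. For every subset $I$ of the spins we then have

$$\prod_{i\in I}X_i\,|\Omega\rangle=B^{|I|}\prod_{i\in I}\sigma_i^+|\Omega\rangle+(\text{states with fewer up spins}).\tag{7}$$

These $2^N$ vectors form a basis. Commuting Hermitian operators with a cyclic vector have a non-degenerate joint spectrum, so we obtain $2^N$ distinct real solutions of (4). There are no others, because modulo (4) every polynomial reduces to a combination of the $2^N$ square-free monomials.

Fix a solution $x$ with normalised eigenstate $|v\rangle$, and set $P(z)=\det J\big(\frac{x+z}{2}\big)$. Since

$$E(x)-E(z)=J\Big(\frac{x+z}{2}\Big)(x-z),$$

the polynomial $P$ vanishes at every other solution. Hence $P(X)=\det J(x)\,|v\rangle\langle v|$. Moreover, $P(z)$ equals $z_1\cdots z_N$ plus terms of lower degree, and those cannot flip $N$ spins. Equation (7) gives

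$$\det J(x)\,\langle\uparrow\dots\uparrow|v\rangle\langle v|\Omega\rangle=B^N.$$

Both overlaps have modulus at most one, which proves (6).

### 3.2 From an arbitrary orientation to the two longitudinal ones

For any $x\in\mathbb C^N$, define

$$LF=F''-\sum_i\frac{F'+x_iF}{u-\epsilon_i}-B^2F.$$

If $F$ is entire and $F'(\epsilon_i)=-x_iF(\epsilon_i)$ for all $i$, then $LF$ is entire, and letting $u\to\epsilon_i$ gives

$$(LF)(\epsilon_i)=E_i(x)\,F(\epsilon_i).\tag{8}$$

Now let $x$ solve (4), and take $F=e^{B_zu}Q(u)$ with $-B\le B_z\le B$ and $\deg Q\le N$. The $N$ conditions on $F$ are real and linear in the $N+1$ coefficients of $Q$, so they have a non-zero real solution. The polynomial $e^{-B_zu}LF$ has degree at most $N$ and, by (8), vanishes at every $\epsilon_i$. If $q_N$ is the coefficient of $u^N$ in $Q$, it follows that

$$LF=-(B^2-B_z^2)\,q_N\,e^{B_zu}A(u).$$

This is the differential form of the inhomogeneous Bethe equations of [7], with $B^2-B_z^2=|B_\perp|^2$ (see also [8]).

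At $B_z=\pm B$ the right side vanishes. We obtain two solutions $F_\pm=e^{\pm Bu}Q_\pm$ of $LF=0$, with $Q_\pm$ real and monic. Write $W(f,\tilde f)=f'\tilde f-f\tilde f'$. The Wronskian of $F_\pm$ satisfies $W'=pW$, so that

$$W(F_+,F_-)=2BQ_+Q_-+Q_+'Q_--Q_+Q_-'=2BA.\tag{9}$$

With $M=\deg Q_+$, this gives $\deg Q_-=N-M$. The order $u^{M-1}$ of $e^{-Bu}LF_+=0$ gives

$$\sum_ix_i=B(2M-N).\tag{10}$$

By continuity in $B$, the integer $M$ is the number of $+1$ entries in the label. The Bethe roots are the zeros $\lambda_1,\dots,\lambda_M$ of $Q_+$. Whenever none of them lies on a level, evaluating $LF_+=0$ at $\lambda_k$ gives Richardson's equations

$$2B+\sum_{l\ne k}\frac{2}{\lambda_k-\lambda_l}=\sum_i\frac1{\lambda_k-\epsilon_i}.$$

## 4 Distance between two solutions

The bound (6) alone only allows exponentially small steps in the coupling. To take larger ones, we prove in this section that any two distinct solutions of (4) satisfy

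$$\Delta\equiv\sum_i|x_i-\tilde x_i|\ \ge\ \frac{B}{30N}.\tag{11}$$

The algorithm relies on the right side being proportional to $B$ and independent of the levels.

The function $\phi$ used below is familiar from other settings. Its zero set is the analogue of the net of Eremenko and Gabrielov [14]. Functions of this form also describe real projective structures [15] and Hecke eigenvalues in the analytic Langlands correspondence [16]. The argument of section 4.1 is that of Ahlfors' lemma [17].

### 4.1 A real function attached to each eigenstate

The functions $\psi_\pm=F_\pm/\sqrt{2BA}$ solve $\psi''=V\psi$, with $V$ given by (3), and $W(\psi_+,\psi_-)=1$. We define

$$\phi=\mathrm{Im}\big(\psi_+\overline{\psi_-}\big)=\frac{\mathrm{Im}\big(F_+\overline{F_-}\big)}{2B|A|},$$

which is single-valued and smooth away from the levels. With $\partial=\partial/\partial u$, it satisfies

$$\partial^2\phi=V\phi,\qquad\bar\partial^2\phi=\bar V\phi,\qquad4|\partial\phi|^2-4\phi\,\partial\bar\partial\phi=|W(\psi_+,\psi_-)|^2=1.\tag{12}$$

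Writing $t=\mathrm{Im}\,u$, we claim that

$$|\phi|\le t\qquad(t>0).\tag{13}$$

The numerator of $\phi$ is odd in $t$, and by (9) it equals $2BA(\mathrm{Re}\,u)\,t+O(t^3)$. Hence $\phi$ extends continuously by zero to the whole real axis, levels included. At infinity,

$$\phi=\frac{\sin\big(2Bt+(2M-N)\arg u\big)}{2B}+o(1).$$

Fix $\eta>0$. The ratio $|\phi|/(t+\eta)$ vanishes on the real axis. Its upper limit at infinity is at most one, because either $t\to\infty$, or $t$ stays bounded and $\arg u$ approaches $0$ or $\pi$. If the ratio exceeded one somewhere, it would have an interior maximum with $|\phi|>t+\eta$. At that point (12) would give

$$4\,\partial\bar\partial\log\frac{|\phi|}{t+\eta}=\frac1{(t+\eta)^2}-\frac1{\phi^2}>0,$$

which is impossible at a maximum. Letting $\eta\to0$ proves (13).

### 4.2 Comparing two eigenstates

Quantities belonging to $\tilde x$ carry a tilde. We set

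$$D=V-\tilde V=\sum_i\frac{x_i-\tilde x_i}{u-\epsilon_i},\qquad G=2\big(\partial\phi\,\bar\partial\tilde\phi+\bar\partial\phi\,\partial\tilde\phi-\phi\,\partial\bar\partial\tilde\phi-\tilde\phi\,\partial\bar\partial\phi\big).$$

The function $G$ is real. The first two equations of (12) give

$$\partial G=2D\,(\phi\,\bar\partial\tilde\phi-\tilde\phi\,\bar\partial\phi),\qquad\partial\bar\partial G=-2|D|^2\phi\tilde\phi.$$

Expanding $|\partial G|^2$ and using the third equation of (12) for both states, we find

$$|\partial G|^2=|D|^2\big(\phi^2+\tilde\phi^2-2G\phi\tilde\phi\big).\tag{14}$$

Wherever $G>-1$, the last two formulas combine into

$$\partial\bar\partial\log(1+G)=-\frac{|D|^2(\phi+\tilde\phi)^2}{(1+G)^2}\le0.\tag{15}$$

We also need an algebraic expression for $G$. Using the same branch of $\sqrt A$ for both states, let

$$a=W(\psi_+,\tilde\psi_-),\quad d=W(\tilde\psi_+,\psi_-),\quad b=W(\psi_+,\tilde\psi_+),\quad c=W(\psi_-,\tilde\psi_-).$$

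These functions are meromorphic, real on the real axis, and have poles only at the levels. The bilinear expression defining $G$, applied to $f_1\overline{f_2}$ and $f_3\overline{f_4}$ with holomorphic $f_k$, equals $-2W(f_1,f_3)\overline{W(f_2,f_4)}$. Together with the Plücker relation, this gives

$$G=\mathrm{Re}\big(a\bar d+b\bar c\big),\qquad ad+bc=1.\tag{16}$$

In particular $G(\bar u)=G(u)$, and $G=1$ on the real axis away from the levels.

### 4.3 Far from the real axis

Let $t_0=5N/B$ and $w_\pm=Q_\pm'/Q_\pm$. The equation $LF_\pm=0$ becomes

$$w_\pm'=\mp2Bw_\pm+\Big[-w_\pm^2+p\,(w_\pm\pm B)+\sum_i\frac{x_i}{u-\epsilon_i}\Big].$$

For $t\ge t_0$ we have $|p|\le B/5$. The last sum is an eigenvalue of (2), so its modulus is at most $BN/t+N^2/t^2\le B^2(\frac15+\frac1{25})$. At a point where $|w_\pm|=B/3$, the bracket is therefore bounded by

$$B^2\Big(\frac19+\frac4{15}+\frac15+\frac1{25}\Big)=\frac{139}{225}B^2<2B|w_\pm|.$$

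Follow $w_+$ along a horizontal line from $\mathrm{Re}\,u=-\infty$, where it tends to zero. Its modulus would be strictly decreasing at the first point where it reached $B/3$, so there is no such point. The same holds for $w_-$, followed from $+\infty$. Thus $|w_\pm|\le B/3$ for $t\ge t_0$.

Since $\psi_+\psi_-=1/(2B+w_+-w_-)$, we conclude that

$$|bc|=\frac{|w_+-\tilde w_+|\,|w_--\tilde w_-|}{|2B+w_+-w_-|\,|2B+\tilde w_+-\tilde w_-|}\le\frac14\qquad(t\ge t_0).\tag{17}$$

### 4.4 Validity of the bound

If $M\ne\tilde M$, then (10) gives $\Delta\ge2B$. Suppose therefore that $M=\tilde M$ and $\Delta<B/(30N)$. We show that $x=\tilde x$.

In the upper half-plane $|D|\le\Delta/t$. Wherever $|G|\le1$, equations (13) and (14) then give $|\nabla G|=2|\partial G|\le4\Delta$. Along a vertical line which avoids the levels, $G$ starts from the value $1$, and $4\Delta t_0<2/3$. By continuity, $G\ge1/3$ throughout $0<t\le t_0$.

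For $t\ge t_0$, equations (16) and (17) show that $ad\ne0$, so the rational function $a/d$ is holomorphic there. It tends to $1$ at infinity because $M=\tilde M$. On the line $t=t_0$,

$$|d|^2\,\mathrm{Re}(a/d)=\mathrm{Re}(a\bar d)\ge\tfrac13-\tfrac14>0.$$

The minimum principle gives $\mathrm{Re}(a/d)>0$ above this line, and hence $G\ge-1/4$ there.

By (15) and the symmetry of $G$, the function $\log(1+G)$ is now superharmonic and bounded below on the plane with $N$ points removed. Such a function extends superharmonically across these points, and is constant by Liouville's theorem. Therefore $D\,(\phi+\tilde\phi)\equiv0$. Near a real point to the right of all the levels, $\phi+\tilde\phi=2t+O(t^3)$. It follows that $D\equiv0$, so $x=\tilde x$, which proves (11).

## 5 Solving the Bethe equations in polynomial time

The algorithm alternates Taylor extrapolation with Newton correction, as proposed by Faribault, El Araby, Sträter and Gritsev [4]. What we add is a step size, an extrapolation order and a working precision for which it provably stays on the chosen branch.

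### 5.1 Radius of convergence

We first show that every branch extends holomorphically from any $B>0$ to a neighbourhood of the disc

$$|z-B|\le\frac{B}{150N^2},\qquad\text{with }|x_i(z)|\le|z|+\gamma.\tag{18}$$

Take the field along the $z$-axis, and put $Z_i=X_i(B)-x_i(B)$ and $\zeta=z-B$. We use the parent Hamiltonian of [6], continued to a complex field:

$$H(\zeta)=\sum_i(Z_i+\zeta\sigma_i^z)^2=H(0)+\zeta\sum_i(\sigma_i^zZ_i+Z_i\sigma_i^z)+N\zeta^2.$$

By (11) and the Cauchy-Schwarz inequality, $H(0)$ has a simple eigenvalue $0$ and all its other eigenvalues are at least $\mu^2$, where $\mu=B/(30N^{3/2})$.

For $|\lambda|=\mu^2/2$, let $R=|H(0)-\lambda|^{-1/2}$. Then $R(H(0)-\lambda)R$ is unitary, $\|R\|^2\le2/\mu^2$, and $\sum_i\|Z_iRv\|^2\le2\|v\|^2$ for every vector $v$. With $\theta=\sqrt N|\zeta|/\mu$, the Cauchy-Schwarz inequality gives

$$\|R\,(H(\zeta)-H(0))\,R\|\le4\theta+2\theta^2.$$

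On the disc (18) we have $\theta\le1/5$, so this norm is less than one and $H(\zeta)-\lambda$ is invertible.

The Riesz projector $\Pi(\zeta)$ associated with the circle $|\lambda|=\mu^2/2$ is thus holomorphic and has rank one. It commutes with every $X_i(z)$, because $H(\zeta)$ does. Hence $\mathrm{tr}\,X_i(z)\Pi(\zeta)$ is a holomorphic joint eigenvalue which continues $x_i(B)$, and it is bounded by $\|X_i(z)\|$. This proves (18).

We now work with (5), use maximum norms, and denote the target coupling by $g_*$. Let $\Gamma$ be the smallest power of two which is at least $N!\,(2+3g_*\gamma)^N$, and set

$$\rho=\frac1{300N^2},\qquad\delta=\frac1{8\Gamma},\qquad\mathcal J(y)=2\,\mathrm{diag}(y)+gC.$$

The number $\log\Gamma$ is polynomial in $\ell$. For every $0<g\le g_*$, the branch has two properties.

- By (18), $y$ is holomorphic and bounded by $\Gamma$ on the disc $|g'-g|\le\rho g$.
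- By (6), $|\det\mathcal J(y(g))|\ge1$. The entries of this matrix are at most $2+3g_*\gamma$ in modulus, so Cramer's rule gives $\|\mathcal J(y(g))^{-1}\|\le\Gamma$.

The second property implies $\|\mathcal J(\hat y)^{-1}\|\le2\Gamma$ whenever $\|\hat y-y(g)\|\le\delta$.

### 5.2 Correction

Suppose that $\hat y=y(g)+e$ with $\|e\|\le\delta$. A Newton step replaces $e$ by $\mathcal J(\hat y)^{-1}(e\circ e)$, where $\circ$ is the entrywise product. The new error is at most $2\Gamma\|e\|^2\le\|e\|/4$.

For any $\eta\le\delta$, we round each iterate to within $\eta/2$. The error then never exceeds $\delta$, and falls below $\eta$ after $O(\log(1/\eta))$ steps.

### 5.3 Extrapolation

Write $y(g(1+\rho\xi))=\sum_mc_m\xi^m$. Cauchy's estimate gives $\|c_m\|\le\Gamma$, and (5) gives

$$\mathcal J(c_0)\,c_m=-\sum_{j=1}^{m-1}c_j\circ c_{m-j}-g\rho\,Cc_{m-1}\qquad(m\ge1).\tag{19}$$

We evaluate the series at $\xi=1/2$ and truncate it at order $m_0=\log_2(16\Gamma^2)$. The neglected tail is at most $\Gamma2^{-m_0}=\delta/2$.

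Suppose that the computed coefficients $\hat c_0,\dots,\hat c_{m-1}$ have errors at most $e$, where $\eta\le e\le\delta$. The error in the right side of (19) is at most $3(m-1)\Gamma e+\Gamma e$. Replacing $\mathcal J(c_0)$ by $\mathcal J(\hat c_0)$ adds the term $2(\hat c_0-c_0)\circ c_m$, of norm at most $2\Gamma e$. After solving the linear system and rounding to within $\eta$, the error in $\hat c_m$ is at most

$$2\Gamma\cdot3m\Gamma e+\eta\le7m\Gamma^2e.$$

We therefore choose the working precision

$$\eta=\frac\delta4\,(7m_0\Gamma^2)^{-m_0},$$

which corresponds to $O(\log^2\Gamma)$ bits. If $\hat c_0$ has error at most $\eta$, all the coefficients up to order $m_0$ have error at most $\delta/4$. The truncated series is then within $\delta$ of $y(g(1+\rho/2))$, which is the accuracy required by section 5.2.

### 5.4 The algorithm

Let $T\ge0$ be the smallest integer such that $g_0=g_*(1+\rho/2)^{-T}$ satisfies $g_0\gamma\le\delta$. Since $g_*\gamma\le\Gamma$, we have $T=O(N^2\log\Gamma)$. The spectrum of $gX_i$ lies within $g\gamma$ of $\pm1$, so by continuity $\|y(g_0)-s\|\le\delta$.

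Starting from the label $s$ itself, we perform $T$ rounds of correction and extrapolation. By induction, the result is within $\delta$ of $y(g_*)$ on the branch $s$. A last correction gives $x=By$ to within $2^{-n}$. The whole procedure consists of polynomially many arithmetic operations and $N\times N$ linear solves, on rational numbers of polynomial length. Its bit cost is therefore polynomial in $\ell$ and $n$.

It remains to find the Bethe roots. By (10), the polynomial $A\,e^{-Bu}L(e^{Bu}u^m)$ has degree $N+m-1$ and leading coefficient $2B(m-M)$ for $m<M$. The coefficients of $Q_+$ thus follow from $x$ by a triangular recursion with $M$ steps. Their sizes, and the amplification of errors in $x$, are bounded by $2^{\mathrm{poly}(\ell)}$.

An error $\eta\le1$ in these coefficients moves the suitably matched zeros by at most $2^{\mathrm{poly}(\ell)}\eta^{1/N}$. Finally, all zeros of a polynomial with rational coefficients can be approximated in time polynomial in its length and in the number of bits required [18]. This completes the proof of the result stated in section 2.

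## 6 Observables and ground states

### 6.1 Expectation values, zero field and degenerate levels

For a field along the $z$-axis, the Hellmann-Feynman theorem gives

$$\langle\sigma_i^z\rangle=\frac{\partial x_i}{\partial B},\qquad\langle T_{ij}\rangle=(\epsilon_i-\epsilon_j)^2\frac{\partial x_i}{\partial\epsilon_j}\quad(j\ne i).$$

Differentiating (4) expresses these derivatives through $J^{-1}$, whose norm is at most $2^{\mathrm{poly}(\ell)}$. They can therefore be computed in polynomial time in every eigenstate.

The first formula also shows that $|\partial x_i/\partial B|\le1$. The eigenvalues $x^s(0)$ of the zero-field magnet are thus obtained by running the algorithm at $B=2^{-n-1}$, with $n+1$ bits of precision.

Degenerate levels, and with them higher spins, are treated similarly. Partition the spins into groups $I$ placed at distinct positions $e_I$, and split each group by setting

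$$\epsilon_i=e_I+\tau i\quad(i\in I),\qquad X_I(\tau)=\sum_{i\in I}X_i.\tag{20}$$

The terms internal to a group cancel in $X_I(\tau)$, so this operator is regular at $\tau=0$. The $X_I(0)$ are the charges of the degenerate model. For $\tau\le2^{-\mathrm{poly}(\ell)}$ we have $\|\partial_\tau X_I\|\le2^{\mathrm{poly}(\ell)}$, which bounds the derivative of $\sum_{i\in I}x_i^s$. Running the algorithm at $\tau=2^{-n-\mathrm{poly}(\ell)}$ then gives a joint eigenvalue of the $X_I(0)$ to $n$ bits. Every such eigenvalue arises from some label, as one sees by taking a limit of the eigenbasis.

### 6.2 Ground states

In each magnetisation sector, the operator

$$-\sum_i\epsilon_iX_i=-B\sum_i\epsilon_i\sigma^z_i-\sum_{i<j}T_{ij}$$

is, up to a constant, the attractive reduced BCS Hamiltonian. By the Perron-Frobenius theorem its ground state is non-degenerate for every $B$. Its label is therefore the one found at large $B$, with $s_i=+1$ on the $M$ largest $\epsilon_i$, and its energy can be computed in polynomial time.

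For a general combination $H=\sum_i\omega_iX_i$, finding the right label is hard.

> *Let the rational parameters of $H$ and two rational thresholds $E_1<E_2$ be given in binary. Deciding whether the ground-state energy is at most $E_1$ or at least $E_2$, under the promise that one of these holds, is NP-complete.*

The problem is in NP because a label is a witness: our algorithm evaluates its energy to within $(E_2-E_1)/3$.

For hardness we use the NP-complete subset-sum problem [19]. Given distinct positive integers $a_2,\dots,a_N$ with sum $\Sigma$, and an integer $0\le\kappa\le\Sigma$, it asks whether some subset sums to $\kappa$. We choose $\epsilon_1=0$, $\epsilon_j=-1/a_j$, $B=4\Sigma^2$ and $\lambda=B-\kappa$. The quadratic operator identity gives

$$(X_1-\lambda)^2=B^2+\lambda^2-2\lambda X_1-\sum_{j\ge2}a_j(X_1-X_j),\tag{21}$$

so this square is a Hamiltonian of the required form, up to a known constant.

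With respect to $\sigma_1^z$, the two diagonal blocks of $X_1$ have the integer eigenvalues $B-\sum_{j\in I}a_j$ and $-B-\sum_{j\in I}a_j$, where $I$ runs over the subsets of $\{2,\dots,N\}$. These two sets are at least $B$ apart, and the off-diagonal block has norm at most $\Sigma$.

For a Hermitian block matrix, removing the off-diagonal block changes the ordered eigenvalues by at most its squared norm divided by the separation of the two spectra [20]. Here this is at most $1/4$. The ground-state energy of (21) is thus at most $1/16$ if a subset sums to $\kappa$, and at least $9/16$ otherwise, which proves the claim.

## 7 Magnets with unusually close solutions

In the variables $q_i=(1+x_i/B)/2$, the authors of [6] found numerically, for several families of levels, that the smallest value of $\sum_i(q_i-\tilde q_i)^2$ scales as $1/N$. They asked for a proof of this scaling. In this section we show that it cannot hold for all choices of levels.

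> *For every $\alpha<1$ there are arbitrarily large $N$ and distinct real levels for which, at $B=1$, two distinct solutions satisfy $\sum_i|x_i-\tilde x_i|\le N^{-\alpha}$.*

The exponent in (11) is therefore optimal, and $\sum_i(q_i-\tilde q_i)^2$ can be smaller than $N^{-2\alpha}$. The construction uses a few large spins to screen the field on a long interval, and then places additional spins inside that interval.

### 7.1 Reduction to higher spins

Consider the groups (20), and let $\mathcal S$ be the subspace which is symmetric within each group. The conserved operator

$$Y(\tau)=\sum_I\sum_{i\in I}(\epsilon_i-e_I)X_i=Y_0+O(\tau),\qquad Y_0=\sum_I\ \sum_{i<j,\ i,j\in I}T_{ij},$$

has a limit $Y_0$ whose kernel is $\mathcal S$. Choose a sequence $\tau\to0$ along which the orthonormal joint eigenbasis converges. The limit vectors which lie in $\mathcal S$ form a basis of $\mathcal S$, consisting of joint eigenvectors of the $X_I(0)$ with eigenvalues $x_I$.

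For a vector $v_\tau$ with such a limit, the eigenvalue of $Y(\tau)$ is $O(\tau)$. Hence $Y_0v_\tau=O(\tau)$, and $v_\tau$ is within $O(\tau)$ of $\mathcal S$. Inside a group we then have $\langle T_{ij}\rangle=O(\tau^2)$, so these terms drop out of $x_i=\langle X_i\rangle$ in the limit. By symmetry, $x_i\to x_I/|I|$ for $i\in I$.

Consequently $\sum_i|x_i-\tilde x_i|\to\sum_I|x_I-\tilde x_I|$, and it is enough to find two close members of this basis of $\mathcal S$.

### 7.2 An eigenstate which screens the field

Fix an integer $r\ge1$ and let $K$ be a large multiple of $(r-1)!$. Implied constants below depend only on $r$. The function

$$h(u)=\frac{2u^r}{\prod_{j=1}^r(u-jK)}=2+\sum_{j=1}^r\frac{m_j}{u-jK},\qquad m_j=\frac{2K(-1)^{r-j}j^r}{(j-1)!\,(r-j)!},$$

has integer residues. The polynomials

$$Q_\pm=\prod_{j:\ \pm m_j>0}(u-jK)^{|m_j|}$$

satisfy (9) with $B=1$ and

$$A=A_0\equiv u^r\prod_j(u-jK)^{|m_j|-1}.$$

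The zeros of $A_0$ define $r+1$ groups, with $N_0=\sum_j|m_j|$ spins in total, a number proportional to $K$. We claim that their symmetric subspace contains a unit vector $\chi$ on which $\vec S(u)^2$ has the eigenvalue $V=\psi_+''/\psi_+$ built from these $Q_\pm$.

The map $(Q_+,Q_-)\mapsto A$ defined by (9) on monic polynomials of fixed degrees is proper. Indeed, suppose that the largest zero of $Q_+Q_-$ diverged while $A$ stayed bounded. Rescaling $u$ by its modulus would give, in the limit, $Q_+Q_-=u^{N_0}$ with a zero of modulus one, which is absurd. A proper holomorphic self-map of $\mathbb C^{N_0}$ is open. When the zeros of $A_0$ are split as in (20), there are therefore solutions $Q_\pm^\tau\to Q_\pm$ of (9).

The corresponding functions $F_\pm^\tau$ solve an equation $F''-pF'-U_\tau F=0$. Here $U_\tau$ is a polynomial divided by $A$, and tends to $1$ at infinity. Thus $U_\tau=1+\sum_ix_i/(u-\epsilon_i)$ for some $x$, and the equation is $LF=0$. Since the zeros of $A$ are simple, $F_+^\tau$ and $F_-^\tau$ do not both vanish at a level. By (8), $x$ solves (4), and by section 3.1 it belongs to a normalised eigenstate $\chi_\tau$.

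The eigenvalue of $Y(\tau)$ on $\chi_\tau$ is

$$\sum_I\frac1{2\pi\mathrm i}\oint(u-e_I)\,U_\tau\,du,$$

where each integral is over a small fixed circle around $e_I$. At each $e_I$ one of the limit functions $F_\pm$ is non-zero, so $U_0=(F''-pF')/F$ has at most a simple pole there. The eigenvalue therefore tends to zero, and any limit $\chi$ of the $\chi_\tau$ has the claimed properties.

Now $\psi_+^2=F_+/(hF_-)$ and $(\log(F_+/F_-))'=h$, so $V=\omega^2+\omega'$ with $\omega=(h-h'/h)/2$. Put $R=K^{r/(r+1)}$. On the interval $[R,2R]$, both $h$ and $h'/h$ are $O(1/R)$, and their derivatives are $O(1/R^2)$. Hence

$$V(u)=O(R^{-2})\qquad(R\le u\le2R).\tag{22}$$

### 7.3 Adding spins in the screened region

We add $k=\lceil4(r+1)\log_2N_0\rceil$ single spins at the positions $z_l=R(1+l/k)$, $l=1,\dots,k$, so that $N=N_0+k$. With $\vec S$ and $p$ still referring to the first $N_0$ spins, the charges of the new spins satisfy

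$$X_l+\tfrac12p(z_l)=\vec\sigma_l\cdot\vec S(z_l)+\sum_{l'\ne l}\frac{T_{ll'}}{z_l-z_{l'}}.$$

The components of $\vec S(z_l)$ are Hermitian. On unit vectors of $\chi\otimes(\mathbb C^2)^{\otimes k}$, the right side therefore has norm at most $\sqrt{3V(z_l)}+2k^2/R$, which is $O(k^2/R)$ by (22).

It follows that $\sum_l(X_l+\frac12p(z_l))^2$ has expectation $O(k^5/R^2)$ on a $2^k$-dimensional subspace of $\mathcal S$. By the min-max principle, at least $2^k$ members of the basis of section 7.1 satisfy

$$\sum_l\big|x_l+\tfrac12p(z_l)\big|=O(k^3/R).$$

The remaining $r+1$ charges have norm at most $3N^2$. Divide $[-3N^2,3N^2]^{r+1}$ into $(6N^3)^{r+1}$ cubes of side $1/N$. For large $K$ there are fewer than $2^k$ cubes, so two of these states have their remaining eigenvalues in the same cube. Their total distance is at most

$$\frac{r+1}N+O(k^3/R)=O\big(N^{-r/(r+1)}\log^3N\big).$$

Choosing $r/(r+1)>\alpha$, then $K$ large and finally $\tau$ small, proves the statement.

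## 8 Conclusion

Keeping the reference state fixed while the field is tilted gives a lower bound on the Jacobian of the quadratic Bethe equations, and a pair of solutions of the associated differential equation. That pair controls the distance between eigenstates, and hence the radius of convergence of every branch. Together, these estimates show that any prescribed solution of the Bethe equations of a rational spin-1/2 Gaudin magnet can be computed in polynomial time. This answers the question left open for these equations in [6].

We have not optimised the degree of the polynomial. The hardness result uses exponentially large couplings, and section 7 uses clustered levels, so it does not decide the $1/N$ law for the particular families studied in [6]. The corresponding complexity question for anisotropic Gaudin magnets and for the Heisenberg chain is not settled here, and would require a replacement for the radius of convergence (18).
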